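\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\norm}[1]{\|#1\|_2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\title{A Short Proof of the Sketching Lower Bound\\ for Sparse Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that an oblivious linear sketch for $k$-sparse least squares in $d$ variables needs $\Omega(k\log(d/k)/\eps^2)$ rows to yield a $(1+\eps)$-approximate solution, however it is decoded. The theorem is due to Mai, Munteanu, Musco, Rao, Schwiegelshohn and Woodruff, who plant a word of a balanced error correcting code in a spiked covariance model and apply Fano's inequality.

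We show that nothing has to be planted. Our input consists of $k$ fixed rows and independent Gaussian noise, and the bound follows by comparing the cost of the decoder's output with that of one explicit competitor. The argument uses no code, no support recovery and no information theory. It also shows that with too few rows the success probability is exponentially small in $k\log(d/k)$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

We consider how far a sparse regression problem can be compressed by a linear map that is chosen before the data are seen. Let $\Psi_k$ be the set of vectors in $\R^d$ with at most $k$ non-zero entries. On input $A\in\R^{n\times d}$ and $b\in\R^n$, the task is to find $\tilde x\in\Psi_k$ with
\begin{equation}\label{eq:goal}
  \norm{A\tilde x-b}\le(1+\eps)\min_{x\in\Psi_k}\norm{Ax-b}.
\end{equation}
An \emph{oblivious sketch} with $m\ge1$ rows consists of a random matrix $S\in\R^{m\times n}$, drawn independently of the input, and a \emph{decoder} that maps $(S,SA,Sb)$ to some $\tilde x\in\Psi_k$. The decoder can be any measurable map and may use its own random coins. In particular, it may minimize an arbitrary estimator $E(SA,Sb,x)$ over $x\in\Psi_k$.

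The main theorem of Mai et al.\ \cite[Theorem~1]{MMM23} says that achieving \eqref{eq:goal} with constant probability requires $m=\Omega(k\log(d/k)/\eps^2)$. For $k\le d/2$ a Gaussian sketch matches this bound. They use the theorem to separate sparse regression from sparse recovery, and to derive lower bounds for the $\ell_p$, ReLU and hinge-like losses.

The matching upper bound is a union bound over supports. It reflects the fact that, among $e^L$ candidates evaluated on $m$ random rows, none looks better than it is by a relative margin of much more than $\sqrt{L/m}$. The known proof of the lower bound is considerably longer and passes through a statistical recovery problem. This suggests a question:
\begin{center}
  \emph{Do the random fluctuations behind the upper bound\\ already imply the lower bound?}
\end{center}
We show that they do. In a problem made of pure noise, some support is unusually good by chance. A small sketch sees only a small part of the noise, and so it cannot find a support that is nearly as good.

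\subsection{Related work}\label{sec:related}

The closest work, and the only earlier proof of the theorem that we know of, is \cite[Appendix~A.1]{MMM23}. We take two ideas from it. The first is to constrain the solution by heavily weighted equations. The second is that, by rotational invariance, a sketch of a Gaussian matrix is worth no more than $m$ of its rows. Mai et al.\ use a single heavy row, which fixes the sum of the coefficients. We use $k$ of them, which exhausts the sparsity budget and makes the problem discrete. A tight sparsity budget plays a similar role in Natarajan's $NP$-hardness reduction from exact cover \cite{Nat95}.

The idea that replaces planting comes from online learning. The classical regret lower bound for prediction with expert advice uses independent random losses, under which the learner does only as well as an average expert while the best expert in hindsight gains the maximum of many nearly Gaussian variables \cite{CFH97}. Action sets that pick one coordinate from each of several blocks are also standard in that area; see \cite{ABL14}. Our contribution is to observe that this comparison gives the optimal bound for sketching, with the rows the sketch misses in the role of the future.

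Among related lower bounds, Price and Woodruff \cite{PW11} prove $\Omega(k\log(d/k)/\eps+k/\eps^2)$ for sparse recovery. Pilanci and Wainwright \cite{PW16} use packings and information theory to bound the estimation error of sketched constrained least squares. For the unconstrained problem, see \cite{SPO20} on Gaussian sketches with any estimator and \cite{EW26} on sketch-and-solve with any oblivious embedding. A statistical analogue of the case $k=1$ is the lower bound for selecting one of several models \cite[Proposition~2.1]{JRT08}. Duchi and Wainwright \cite{DW13} show how to avoid packing constructions in Fano arguments, but their method still needs a hidden parameter and a bound on mutual information.

\section{Our techniques and results}\label{sec:results}

We prove the theorem of Mai et al.\ in the following form, which makes the quantifiers explicit. Table~\ref{tab:compare} compares the ingredients of the two proofs.

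\begin{restatable}{theorem}{thmMain}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $1\le k<d$, $\eps\in(0,1)$, $\Lambda=k\ln(d/k)$ and $n\ge k+\Lambda/\eps^2$. Consider an oblivious sketch with $m$ rows that achieves \eqref{eq:goal} with probability at least $p$ on each input $A\in\R^{n\times d}$, $b\in\R^n$.
\begin{enumerate}
  \item[(a)] If $p>7e^{-c\Lambda}$, then $m\ge c\Lambda/\eps^2$.
  \item[(b)] If $p>1/2$, then $m\ge c_p\Lambda/\eps^2$, where $c_p>0$ depends only on $p$.
\end{enumerate}
\end{restatable}

Part (a) gives the $\Omega(k\log(d/k)/\eps^2)$ bound for every constant $p>0$, as soon as $\Lambda$ exceeds a constant. This includes the regime of the original proof, which takes $k$ and $d$ sufficiently large. Part (b) is a supplement for bounded $\Lambda$.

Conditions on $n$ and $p$ cannot be avoided. The sketch $S=I_n$ is exact, so $n$ must be $\Omega(\Lambda/\eps^2)$. Also, one can guess the optimal support and solve the resulting dense problem with $O(k/\eps)$ rows \cite{CW09}. For $k=1$ and $d=2$ this achieves any fixed $p<1/2$.

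\begin{table}[t]
\caption{Ingredients of the two proofs. Numbers in the middle column refer to the arXiv version of \cite{MMM23}.}\label{tab:compare}
\centering\small
\begin{tabular}{|p{0.19\textwidth}|p{0.38\textwidth}|p{0.33\textwidth}|}
\hline
\textbf{Step} & \textbf{Mai et al.} & \textbf{This paper}\\ \hline\hline
Supports & Balanced error correcting code (Lemma~1) & One column from each block\\ \hline
Good solution & Planted in a spiked covariance & Best column in each block (Lemma~\ref{lem:best})\\ \hline
Real coefficients & Two-parameter optimization (Lemma~3) & Rounding to $1$ (Lemma~\ref{lem:reduction})\\ \hline
Limit on the sketch & Log-determinant bound on mutual information (Lemma~2), Fano's inequality & One union bound (Lemma~\ref{lem:partial})\\ \hline
Concentration & Sample covariance on all sparse subspaces (Lemma~4) & Scalar tail bounds (Facts~\ref{fact:chi} and~\ref{fact:max})\\ \hline
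\end{tabular}
\end{table}

We outline the three steps here. The complete proof is in Appendix~\ref{sec:LB}, and the two textbook facts behind it are stated in Appendix~\ref{sec:basics}.

\paragraph{From regression to selection}
Suppose for this outline that $k$ divides $d$, and split the coordinates into $k$ equal blocks. For each block, add a heavy row which demands that its coordinates sum to $1$. A $k$-sparse vector can comply only by having one non-zero entry in each block, close to $1$. This leaves a set $X$ of $e^L$ binary candidates, where $L=\Lambda$. Below the heavy rows we put $N$ rows of Gaussian noise, scaled so that each fixed candidate costs about $\sqrt{5N}$. After a rotation, the decoder sees only the first $m$ of these rows.

\paragraph{What the sketch can gain}
On the $m$ visible rows, no candidate has squared cost more than $O(\sqrt{mL})$ below its mean. On the remaining rows, the decoder's output behaves like any fixed candidate. Up to a small fluctuation, its cost is therefore at least $\sqrt{5N}-O(\sqrt{mL/N})$.

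\paragraph{What the optimum gains}
From each block, take the column that has the largest inner product with the target over all $N$ rows. This candidate costs $\sqrt{5N}-\Omega(\sqrt L)$. For a suitable $N=\Theta(L/\eps^2)$, the gain survives multiplication by the approximation factor. A successful decoder must then have $\sqrt{mL/N}=\Omega(\sqrt L)$, which means $m=\Omega(N)$.

\section{Conclusion}

Once the solution is forced into a finite set, independent noise is already a hardest input for sketching sparse regression, up to constant factors for $k\le d/2$. The lower bounds of \cite{MMM23} for the $\ell_p$, ReLU and hinge-like losses use the $\ell_2$ theorem only through its statement, so they can be based on the present proof. Their LASSO lower bound uses the planted model directly and is not reproved here. It would be interesting to know whether an input without a planted solution can determine the dependence on $\eps$ in that problem.

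\appendix

\section{Lower bound for \texorpdfstring{$k$}{k}-sparse regression}\label{sec:LB}

\subsection{The main argument}

\thmMain*

\noindent The proof has three steps.
\begin{enumerate}
  \item A sketch yields a rule that selects a near-optimal candidate after reading $m$ rows of noise.
  \item Every such rule has cost close to that of a fixed candidate.
  \item The best candidate costs noticeably less.
\end{enumerate}
Throughout, $\gamma=\min\{2\eps,1\}$, so that $\eps<\gamma\le2\eps$. In the next definition the main case is $\kappa=k$. The singleton blocks serve only to cover $k>d/2$ and part (b).

\begin{definition}[Selection Problem]\label{def:sel}
Let $N\ge1$, $1\le\kappa\le k$ and $q\ge2$ be integers with $\kappa q+k-\kappa\le d$. Fix $k$ disjoint blocks in $\{1,\dots,d\}$, of which $\kappa$ have size $q$ and the others have size $1$. Let $X\subseteq\{0,1\}^d$ consist of the vectors with exactly one $1$ in each block and zeros elsewhere, and put $L=\ln|X|=\kappa\ln q$.

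Let $G\in\R^{N\times d}$ have independent $\calN(0,1/\kappa)$ entries in the columns that belong to blocks of size $q$, and zeros elsewhere. Let $g\sim\calN(0,I_N)$ be independent of $G$. Define
\[
  f(x)=\norm{Gx-2g},\qquad \OPT=\min_{x\in X}f(x).
\]
An \emph{$m$-row rule} is a choice $\hat x\in X$ that is a function of the first $m$ rows of $[G,g]$.
\end{definition}

Note that $Gx\sim\calN(0,I_N)$ and $Gx-2g\sim\calN(0,5I_N)$ for each fixed $x\in X$.

\begin{lemma}[Reduction]\label{lem:reduction}
Consider a sketch as in Theorem~\ref{thm:main}. If $m\le N\le n-k$ and $p'<p$, then some $m$-row rule satisfies $f(\hat x)\le(1+\gamma)\OPT$ with probability greater than $p'$.
\end{lemma}

\begin{proof}
Let the rows of $B\in\{0,1\}^{k\times d}$ be the indicator vectors of the blocks. Fix a number $M$ so large that the event
\begin{equation}\label{eq:M}
  M>2\,\OPT\quad\text{and}\quad M\ge 2\norm{G}/(\gamma-\eps)
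\end{equation}
fails with probability less than $p-p'$; here $\norm{G}$ is the operator norm. Run the sketch on the following input, padded with zeros to $n$ rows:
\[
  A=\begin{bmatrix}MB\\ G\\ 0\end{bmatrix},\qquad
  b=\begin{bmatrix}M\one\\ 2g\\ 0\end{bmatrix},\qquad
  \norm{Ax-b}^2=M^2\norm{Bx-\one}^2+f(x)^2 .
\]
Let $\hat x$ be the indicator vector of the support of the output $\tilde x$ if that vector lies in $X$, and a fixed element of $X$ otherwise.

With probability greater than $p'$, both \eqref{eq:goal} and \eqref{eq:M} hold. Every $x\in X$ is $k$-sparse and has $Bx=\one$, so in this case
\[
  f(\tilde x)\le(1+\eps)\OPT\qquad\text{and}\qquad\norm{B\tilde x-\one}\le2\,\OPT/M<1 .
\]
Thus $\tilde x$ has a non-zero entry in each of the $k$ blocks. Being $k$-sparse, it has exactly one in each block and no others. Hence $\norm{\tilde x-\hat x}=\norm{B\tilde x-\one}$, and
\[
  f(\hat x)\le f(\tilde x)+\norm{G}\cdot2\,\OPT/M\le(1+\gamma)\OPT .
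\]

Since $S$ and the decoder's coins are independent of $[G,g]$, we can fix them so that $f(\hat x)\le(1+\gamma)\OPT$ still has probability greater than $p'$. Then $\hat x$ is a function of $T[G,g]$, where $T\in\R^{m\times N}$ consists of columns $k+1,\dots,k+N$ of $S$. Choose an orthogonal $U\in\R^{N\times N}$ such that the span of its first $m$ rows contains the rows of $T$. Then $\hat x$ is a function of the first $m$ rows of $U[G,g]$. This matrix has the same distribution as $[G,g]$ and defines the same function $f$, which proves the claim.
\end{proof}

For the second step, we treat the rows that the rule has read separately from the others.

\begin{lemma}[Cost of an $m$-Row Rule]\label{lem:partial}
Let $m\le N$ and $0<s\le\sqrt L$. Each $m$-row rule satisfies, with probability at least $1-2e^{-s^2}$,
\[
  f(\hat x)\ge\sqrt{5N}-7\sqrt{mL/N}-5s .
\]
\end{lemma}

\begin{proof}
For $x\in X$ write $f(x)^2/5=Y_1(x)+Y_2(x)$, where $Y_1(x)\sim\chi^2_m$ comes from the first $m$ rows and $Y_2(x)\sim\chi^2_{N-m}$ from the rest. By Fact~\ref{fact:chi} and a union bound, $Y_1(x)\ge m-2\sqrt{2mL}$ for all $x\in X$, except with probability $e^Le^{-2L}\le e^{-s^2}$. The last $N-m$ rows are independent of $\hat x$, so $Y_2(\hat x)\sim\chi^2_{N-m}$. Hence $Y_2(\hat x)\ge N-m-2s\sqrt N$, except with probability $e^{-s^2}$. Adding the two bounds gives
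\[
  \frac{f(\hat x)^2}{5N}\ge1-\frac{2\sqrt{2mL}}{N}-\frac{2s}{\sqrt N}.
\]
Since $\sqrt t\ge\min\{t,1\}$ for $t\ge0$, the right side is also a lower bound on $f(\hat x)/\sqrt{5N}$. The claim follows from $2\sqrt{10}\le7$ and $2\sqrt5\le5$.
\end{proof}

For the third step, let $\mu_q$ be the expected maximum of $q$ independent standard Gaussians. We choose the number of noise rows by setting
\begin{equation}\label{eq:N}
  w=\sqrt\kappa\,\mu_q,\qquad R=\frac{1+\gamma}{4\gamma}\,w,\qquad N=\lceil R^2\rceil .
\end{equation}

\begin{lemma}[Cost of the Best Candidate]\label{lem:best}
Let $N$ be as in \eqref{eq:N} and let $s\ge1$. With probability at least $1-5e^{-s^2}$,
\[
  (1+\gamma)\OPT\le\sqrt{5N}-w/20+20s .
\]
\end{lemma}

\begin{proof}
Condition on $g$, and put $u=g/\norm g$ and $z=G^Tu$. On the blocks of size $q$, the entries of $z$ are independent $\calN(0,1/\kappa)$ variables, and elsewhere they are zero. Let $y\in X$ select the largest entry of $z$ in each block. Then
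\[
  W=\langle z,y\rangle=\max_{x\in X}\langle z,x\rangle
\]
is a maximum of jointly Gaussian $\calN(0,1)$ variables, and its mean is $\kappa\cdot\mu_q/\sqrt\kappa=w$. The matrix $(I-uu^T)G$ is independent of $z$, and hence of $y$. So $V=\norm{(I-uu^T)Gy}$ satisfies $V^2\sim\chi^2_{N-1}$. Splitting $Gy-2g$ along $u$ and $u^\perp$ gives
\[
  f(y)^2=(2\norm g-W)^2+V^2 .
\]

Now remove the conditioning. We have $\sqrt{N-1}\le R\le\sqrt N\le R+s$. By Facts~\ref{fact:chi} and~\ref{fact:max}, except with probability $(2+2+1)e^{-s^2}$,
\[
  \bigl|\norm g-R\bigr|\le3s,\qquad|W-w|\le2s,\qquad V\le R+2s .
\]
The triangle inequality in $\R^2$ then gives $\OPT\le f(y)\le\sqrt{(2R-w)^2+R^2}+10s$. By \eqref{eq:N}, $(1+\gamma)(2R-w)=2(1-\gamma)R$. Since $\gamma\le1$, we obtain
\begin{align*}
  (1+\gamma)\OPT-20s&\le R\sqrt{4(1-\gamma)^2+(1+\gamma)^2}=R\sqrt{5-6\gamma+5\gamma^2}\\
  &\le R\sqrt{5-\gamma}\le\sqrt5\,R-\gamma R/5 .
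\end{align*}
Finally, $R\le\sqrt N$ and $\gamma R\ge w/4$.
\end{proof}

It remains to compare the two costs.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $(\kappa,q)=(k,\lfloor d/k\rfloor)$ if $k\le d/2$, and $(\kappa,q)=(d-k,2)$ otherwise. Then $\Lambda/2\le L\le\Lambda$. In the first case this follows from $q\le d/k\le q^2$. In the second it follows from $t\ln2\le\ln(1+t)\le t$ for $t=(d-k)/k\in(0,1)$.

Fact~\ref{fact:max} gives $\alpha\sqrt L\le w\le\sqrt{2L}$ for an absolute constant $\alpha>0$, and \eqref{eq:N} gives $w/(8\eps)\le R\le w/(2\eps)$. Therefore
\begin{equation}\label{eq:size}
  \frac{\alpha^2\Lambda}{128\,\eps^2}\le N\le\lceil\Lambda/\eps^2\rceil\le n-k .
\end{equation}
We claim that $m\ge(\alpha/280)^2N$. By \eqref{eq:size}, this proves (a) with $c=\alpha^4/(128\cdot280^2)$. Since $\alpha\le\sqrt2$, we may assume $m\le N$.

Put $s=w/1000$, so that $c\Lambda\le\alpha^2\Lambda/(2\cdot10^6)\le s^2\le L$. The hypothesis on $p$ gives $1\ge p>7e^{-s^2}$, and in particular $s>1$. Apply Lemma~\ref{lem:reduction} with $p'=7e^{-s^2}$. With positive probability, the resulting rule satisfies the conclusions of all three lemmas at once:
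\[
  \sqrt{5N}-7\sqrt{mL/N}-5s\;\le\;f(\hat x)\;\le\;(1+\gamma)\OPT\;\le\;\sqrt{5N}-w/20+20s .
\]
Hence $7\sqrt{mL/N}\ge w/20-25s=w/40\ge\alpha\sqrt L/40$, which is the claim.
\end{proof}

\subsection{The case of bounded \texorpdfstring{$k\log(d/k)$}{k log(d/k)}}

When $\Lambda$ is bounded, a choice between two candidates is hard enough.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
If $\Lambda\ge\ln(14)/c$, part (a) applies. Otherwise it suffices to show $m=\Omega_p(1/\eps^2)$. Take $(\kappa,q)=(1,2)$, so that $X=\{x_1,x_2\}$ and $G$ has two non-zero columns $G_1,G_2$. Then
\[
  f(x_1)^2-f(x_2)^2=\langle G_1-G_2,\;G_1+G_2-4g\rangle=\xi_1+\dots+\xi_N ,
\]
where $\xi_i$ comes from row $i$ and is a product of independent centered Gaussians with variances $2$ and $18$. So the $\xi_i$ are i.i.d.\ and symmetric, with variance $36$.

Let $\delta=(p-1/2)/4$. By the central limit theorem there is an integer $K\ge\delta^{-4}$, depending only on $p$, such that $\pr[\xi_1+\dots+\xi_r\le6\delta\sqrt r]\le1/2+\delta$ for all $r\ge K$. Set $N=(K+1)m$. If $N>n-k$, then $m\ge\Lambda/((K+1)\eps^2)$ and we are done. Otherwise Lemma~\ref{lem:reduction} gives an $m$-row rule with $f(\hat x)\le(1+\gamma)\OPT$ with probability greater than $1/2+3\delta$.

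Let $D_1=\sum_{i\le m}\xi_i$ and $D_2=\sum_{i>m}\xi_i$. Put $\sigma=1$ if $\hat x=x_1$ and $\sigma=-1$ otherwise. When the rule succeeds,
\[
  \sigma(D_1+D_2)\le f(\hat x)^2-\OPT^2\le3\gamma f(x_1)^2 ,
\]
and so $\sigma D_2\le Z:=|D_1|+3\gamma f(x_1)^2$. Since $D_2$ is symmetric and independent of $\sigma$, the variable $\sigma D_2$ is distributed as $D_2$, a sum of $Km$ terms. Moreover $\E Z\le6\sqrt m+15\gamma N\le6\sqrt m+30\gamma Km$. By Markov's inequality,
\[
  \frac12+3\delta<\pr\bigl[\sigma D_2\le6\delta\sqrt{Km}\bigr]+\pr\bigl[Z>6\delta\sqrt{Km}\bigr]
  \le\frac12+\delta+\frac1{\delta\sqrt K}+\frac{5\gamma\sqrt{Km}}{\delta}.
\]
As $1/(\delta\sqrt K)\le\delta$ and $\gamma\le2\eps$, we conclude that $m>\delta^4/(100K\eps^2)$.
\end{proof}

\section{Gaussian basics}\label{sec:basics}

We write $\chi^2_r$ for the distribution of a sum of squares of $r\ge0$ independent standard Gaussians.

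\begin{fact}[Chi-Square Tails]\label{fact:chi}
If $Y\sim\chi^2_r$ and $s>0$, then
\[
  \pr\bigl[Y<r-2s\sqrt r\bigr]\le e^{-s^2}\qquad\text{and}\qquad\pr\bigl[Y>r+2s\sqrt r+2s^2\bigr]\le e^{-s^2}.
\]
In particular, each of the events $\sqrt Y<\sqrt r-2s$ and $\sqrt Y>\sqrt r+2s$ has probability at most $e^{-s^2}$.
\end{fact}

The displayed bounds are \cite[Lemma~1]{LM00}. The two events in the last sentence are contained in the two displayed events, respectively.

\begin{fact}[Gaussian Maxima]\label{fact:max}
There is an absolute constant $\alpha>0$ such that the expected maximum $\mu_q$ of $q\ge2$ independent standard Gaussians satisfies
\[
  \alpha\sqrt{\ln q}\le\mu_q\le\sqrt{2\ln q}.
\]
If $W$ is the maximum of finitely many jointly Gaussian $\calN(0,1)$ variables, then $\pr[|W-\E W|>t]\le2e^{-t^2/2}$ for all $t>0$.
\end{fact}

For the bounds on $\mu_q$ see \cite[Section~3.3]{LT91} and \cite[Section~2.5]{BLM13}. The tail bound is \cite[Theorem~5.8]{BLM13}.

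\end{document}
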